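# On the widths of subtrees in rational base numeration systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a rational base $p/q$, the representations of the integers form a tree. Akiyama, Marsault and Sakarovitch proved two theorems on its subtrees. First, the bottom word of $n+1$ is computed from that of $n$ by a transducer modelled on the tree. Second, the closure of the set of spans is an interval if $p\le 2q-1$, and a Cantor set of measure zero otherwise. We give short, self-contained proofs of both by counting the nodes of a subtree level by level. Each count is the previous one multiplied by $p/q$ and rounded up or down, and every finite sequence of such roundings occurs. The counts are, up to a shift by one, the states of the transducer, and their normalised limits are the spans.

## 1 Introduction

This note gives a simpler proof of the two main theorems of Akiyama, Marsault and Sakarovitch (2018) on rational base numeration systems. These systems go back to Akiyama, Frougny and Sakarovitch (2008), who applied them to questions raised by Mahler (1968) on the fractional parts of powers of rational numbers.

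Precise definitions come later, but the argument can be guessed from an example. Call *width* of the node $n$ at depth $k$ the number of nodes of the representation tree that are reached from $n$ in $k$ steps. In an integer base $p$, this number is always $p^k$. In base $\frac32$ it depends on $n$:

| $k$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| $n=0$ | 1 | 2 | 3 | 5 | 8 | 12 | 18 |
| $n=1$ | 1 | 1 | 2 | 3 | 4 | 6 | 9 |
| $n=2$ | 1 | 2 | 3 | 4 | 6 | 9 | 14 |
| $n=3$ | 1 | 1 | 1 | 2 | 3 | 5 | 7 |

Along each row, one multiplies by $\frac32$ and rounds, sometimes up and sometimes down. We shall see that this rule holds in every base $z=\frac pq$, and that it is the only constraint on the beginning of a row.

The first theorem concerns the *bottom word* of $n$, the least label of a branch that starts at $n$. Let $\xi$ be the function that sends the bottom word of $n$ to that of $n+1$. Akiyama, Marsault and Sakarovitch build a transducer $\mathcal D_z$ from the tree by a change of digit alphabet followed by a substitution on the labels.

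**Theorem I.** *For all coprime integers $p>q>1$, with $z=\frac pq$, the transducer $\mathcal D_z$ realises the continuous extension of $\xi$.*

The labels of branches may also be evaluated as real numbers. The values obtained from a node $n$ fill an interval, whose length is the *span* of $n$. We write $\mathbf{Span}_z$ for the set of all spans and $c\ell(\mathbf{Span}_z)$ for its closure.

**Theorem II.** *For all coprime integers $p>q>1$, with $z=\frac pq$, the set $c\ell(\mathbf{Span}_z)$ is*

*(a) an interval, when $p\le 2q-1$;*

*(b) a Cantor set of Lebesgue measure zero, when $p>2q-1$.*

Both theorems follow from the rounding rule. The states of $\mathcal D_z$ are widths minus one, and a span is the limit of the widths divided by $z^k$. If $z<2$, the roundings of the multiples of $z$ miss no integer, and we get an interval. If $z>2$, there are at most $2^k$ widths at depth $k$, each fixing the span to within $O(z^{-k})$, and we get a null set.

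Theorem I and a weaker form of Theorem II first appeared in Akiyama, Marsault and Sakarovitch (2013); see also the thesis of Marsault (2016). We know of no proof later than that of 2018, to which ours owes two ideas. One is to subtract two branches: our Theorem 8 is a reformulation of the description of *span-words* given there (see Remark 10). The other is the count $2^k$, used there to bound the Hausdorff dimension after measure zero has been established by other means.

Our contribution is to work with widths and their limits in place of words and their values. The gain is mostly in Theorem II. The original proof relies on the monotonicity of the evaluation map and the aperiodicity of branches. It also needs a comparison of path lengths in two automata, a uniform lower bound on spans, and an iterated deletion of intervals. None of these is needed here, and no result from the literature is assumed.

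Sections 2 and 3 give the definitions and three elementary lemmas. The rounding rule is established in Section 4, Theorem I in Section 5 and Theorem II in Section 6. We end with a comment on the Hausdorff dimension, whose value remains open.

## 2 Preliminaries and notation

Throughout, $p>q>1$ are coprime integers, $\mathbb N=\{0,1,2,\dots\}$, and
$$z=\frac pq,\qquad c=\frac z{z-1},\qquad A=\{0,\dots,p-1\},\qquad B=\{0,\dots,q-1\}.$$
As $z$ is not an integer, $p\le 2q-1$ means $z<2$, and $p>2q-1$ means $z>2$.

### 2.1 On words, automata and transducers

The set $A^\omega$ of infinite words $a_1a_2\cdots$ over $A$ carries the lexicographic order and the product topology, for which it is compact. The same goes for $B^\omega$.

An *automaton* is a directed graph, here infinite, with labelled edges (*transitions*) and an initial vertex. Its vertices are called *states* and its infinite paths *branches*. A *transducer* is an automaton labelled by pairs of letters, an input and an output. It *realises* a function $F$ if the labels of the branches from the initial state are exactly the pairs $(\mathbf u,F(\mathbf u))$.

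### 2.2 On sequences of integers

**Definition 1.** A sequence of integers $x=(x_k)_{k\ge0}$ is *almost geometric* if $|x_{k+1}-zx_k|\le z$ for all $k$.

The next lemma supplies every estimate we need. Part (a) is the usual argument for the growth of iterated ceilings (cf. Odlyzko and Wilf, 1991).

**Lemma 2.** *(a) If $x$ is almost geometric, then $\lambda(x)=\lim_k z^{-k}x_k$ exists, and*
$$|\lambda(x)-z^{-k}x_k|\le c\,z^{-k}\qquad\text{for all }k. \tag{1}$$

*(b) Let $X$ be a set of almost geometric sequences. Suppose that $l,r\in X$ are such that $\{x_k\mid x\in X\}=\{l_k,l_k+1,\dots,r_k\}$ for all $k$. Then $c\ell(\lambda(X))=[\lambda(l),\lambda(r)]$.*

*Proof.* (a) We have $|z^{-j-1}x_{j+1}-z^{-j}x_j|\le z^{-j}$, and $\sum_{j\ge k}z^{-j}=cz^{-k}$.

(b) Passing to the limit gives $\lambda(X)\subseteq[\lambda(l),\lambda(r)]$. Conversely, take $t$ in this interval and $k\in\mathbb N$. By (1), $l_k-c\le z^kt\le r_k+c$. Since $c>1$, some $x\in X$ satisfies $|z^kt-x_k|\le c$. Then $|t-\lambda(x)|\le 2cz^{-k}$ by (1), and $k$ is arbitrary. ∎

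## 3 Rational base numeration systems

The objects of this section are those of Akiyama, Frougny and Sakarovitch (2008). The facts stated about them are known, and are proved again for completeness.

### 3.1 Representation of integers

**Definition 3.** The automaton $\mathcal T_z$ has state set $\mathbb N$, initial state $0$, and transitions
$$n\xrightarrow{\,a\,}m\iff qm=pn+a\qquad(n,m\in\mathbb N,\ a\in A).$$

Apart from a loop on $0$, it is a tree, the *representation tree*. The representation of $n$ in base $z$ is the label of the shortest path from $0$ to $n$.

Put $f(n)=\lceil zn\rceil$ and let $f^k$ be the $k$-th iterate of $f$. For integers $m$ and $n$,
$$m=f(n)\iff qm-pn\in B. \tag{2}$$

**Lemma 4.** *Every state has a successor. The states reached from $n$ in $k$ steps are $f^k(n),\,f^k(n)+1,\,\dots,\,f^k(n+1)-1$.*

*Proof.* The condition $0\le qm-pn<p$ reads $zn\le m<z(n+1)$, that is, $f(n)\le m<f(n+1)$. This range is not empty, since $z>1$. The ranges of consecutive states are adjacent, and the statement follows by induction on $k$. ∎

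### 3.2 Representation of real numbers

Let $V_n$ be the set of labels of the branches of $\mathcal T_z$ that start at $n$, and let $W_z=V_0$. Infinite words are evaluated by the continuous function
$$\rho(a_1a_2\cdots)=\sum_{k\ge1}\frac{a_k}{q}\,z^{-k}.$$
Consider a branch with states $x_0=n,x_1,x_2,\dots$ and label $\mathbf w=a_1a_2\cdots$. Since $x_k-zx_{k-1}=a_k/q$, the sequence $x$ is almost geometric and the series telescopes:
$$\rho(\mathbf w)=\sum_{k\ge 1}\bigl(z^{-k}x_k-z^{-(k-1)}x_{k-1}\bigr)=\lambda(x)-n. \tag{3}$$

### 3.3 Bottom and top words

**Definition 5.** The *bottom word* $\mathbf w_n^-$ and the *top word* $\mathbf w_n^+$ of $n$ are the least and the greatest element of $V_n$.

The label of a transition out of a given state increases with its target. By Lemma 4, the branch labelled by $\mathbf w_n^-$ thus runs through the states $f^k(n)$, and the one labelled by $\mathbf w_n^+$ through the states $f^k(n+1)-1$. The $k$-th letter of $\mathbf w_n^-$ is therefore
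$$b_k(n)=qf^k(n)-pf^{k-1}(n), \tag{4}$$
which lies in $B$ by (2). This description, and the counting fact below, are also used by Andrieu, Eliahou and Vivion (2025). The latter is the analogue of a property of the parity vectors of Terras (1976).

**Lemma 6.** *The bottom words are pairwise distinct, and every finite word over $B$ is a prefix of one of them.*

*Proof.* Suppose that $\mathbf w_m^-$ and $\mathbf w_n^-$ share their first $k$ letters. By (4), the difference $f^j(m)-f^j(n)$ is multiplied by $z$ at each of the first $k$ steps. So $z^k(m-n)$ is an integer, and $q^k$ divides $m-n$. If this holds for all $k$, then $m=n$. Moreover, the bottom words of $0,1,\dots,q^k-1$ have $q^k$ distinct prefixes of length $k$, and these exhaust $B^k$. ∎

## 4 Widths

**Definition 7.** (a) The *width* of $n$ at depth $k$ is
$$g_k(n)=f^k(n+1)-f^k(n).$$
We write $g(n)$ for the sequence $(g_k(n))_{k\ge0}$.

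(b) A *rounding sequence* is a sequence of integers $h=(h_k)_{k\ge 0}$ such that $h_0=1$ and $|h_k-zh_{k-1}|<1$ for all $k\ge1$.

In other words, $h_k$ is freely chosen in $\{\lfloor zh_{k-1}\rfloor,\lceil zh_{k-1}\rceil\}$. Rounding sequences are almost geometric, and their terms are positive.

Subtracting (4) for $n$ from (4) for $n+1$ gives the identity behind both main theorems:
$$q\,g_k(n)-p\,g_{k-1}(n)=b_k(n+1)-b_k(n). \tag{5}$$

**Theorem 8.** *(a) For every $n$, the sequence $g(n)$ is a rounding sequence.*

*(b) For every rounding sequence $h$ and every $k$, there is an $n\in\mathbb N$ such that $g_j(n)=h_j$ for all $j\le k$.*

*Proof.* (a) We have $g_0(n)=1$, and the right-hand side of (5) is less than $q$ in absolute value.

(b) For $1\le j\le k$, the integer $qh_j-ph_{j-1}$ is less than $q$ in absolute value, so it can be written $v_j-u_j$ with $u_j,v_j\in B$. By Lemma 6, some $\mathbf w_n^-$ begins with $u_1\cdots u_k$. Put $y_j=f^j(n)+h_j$. Then $y_0=n+1$ and, for $1\le j\le k$,
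$$qy_j-py_{j-1}=u_j+(v_j-u_j)=v_j\in B .$$
By (2), $y_j=f(y_{j-1})$. Hence $y_j=f^j(n+1)$, that is, $h_j=g_j(n)$. ∎

## 5 On the successor function for bottom words

By Lemma 6, the rule $\xi(\mathbf w_n^-)=\mathbf w_{n+1}^-$ defines a function on a dense subset of $B^\omega$.

### 5.1 The transducer $\mathcal D_z$

**Definition 9** (Akiyama, Marsault and Sakarovitch, 2018). The automaton $\mathcal S_z$ is defined like $\mathcal T_z$, with the alphabet $\{p-2q+1,\dots,p-1\}$ in place of $A$. The transducer $\mathcal D_z$ results from $\mathcal S_z$ when each label $d$ is replaced by all the pairs $(b,b')\in B\times B$ with $b'-b=d-(p-q)$.

Thus $\mathcal D_z$ has a transition from $i$ to $j$ labelled by $(b,b')$ exactly when $qj=pi+(b'-b)+(p-q)$, that is, when
$$q(j+1)-p(i+1)=b'-b. \tag{6}$$

### 5.2 Proof of Theorem I

Fix a state $i$. Given $b\in B$, Equation (6) has exactly one solution $(j,b')\in\mathbb Z\times B$, by Euclidean division by $q$. Likewise, given $b'\in B$, it has exactly one solution $(j,b)\in\mathbb Z\times B$. In both cases $q(j+1)\ge p-(q-1)>0$, so $j$ is a state. Hence $\mathcal D_z$ realises a bijection of $B^\omega$. This bijection is continuous, because the first $k$ input letters determine the first $k$ output letters.

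Comparing (5) with (6), we see that the integers $g_k(n)-1$ are the successive states of a branch of $\mathcal D_z$ that starts at $0$ and is labelled by $(\mathbf w_n^-,\mathbf w_{n+1}^-)$. The bijection therefore extends $\xi$. By density, it is the only continuous extension. ∎

**Remark 10.** The same subtraction, with $n+i+1$ in place of $n+1$, shows that $\mathcal D_z$ started in state $i$ maps $\mathbf w_n^-$ to $\mathbf w_{n+i+1}^-$.

By (6), the branches of $\mathcal S_z$ from $0$ are the rounding sequences lowered by one. The branch given by $g(n)$ is labelled by the letter-by-letter difference of $\mathbf w_n^+$ and $\mathbf w_n^-$, which Akiyama, Marsault and Sakarovitch call the span-word of $n$. Theorem 8 is thus equivalent to their result that the labels of the branches of $\mathcal S_z$ from $0$ form the closure of the set of span-words.

## 6 The set of spans

### 6.1 Spans as limits of widths

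**Definition 11.** The *span* of $n$ is $\sigma(n)=\rho(\mathbf w_n^+)-\rho(\mathbf w_n^-)$, and $\mathbf{Span}_z=\{\sigma(n)\mid n\in\mathbb N\}$.

The next statement shows that $\sigma(n)$ is the length of $\rho(V_n)$. We need it only to identify the interval in Theorem II(a). The case $n=0$ is due to Akiyama, Frougny and Sakarovitch (2008).

**Proposition 12.** *For every $n$, we have $\rho(V_n)=[\rho(\mathbf w_n^-),\rho(\mathbf w_n^+)]$.*

*Proof.* By Lemma 4, Lemma 2(b) applies to the state sequences of the branches from $n$. With (3), it shows that the interval is the closure of $\rho(V_n)$. A word lies in $V_n$ as soon as all its prefixes label paths from $n$, so $V_n$ is closed in $A^\omega$. Hence $\rho(V_n)$ is compact. ∎

Let $R=\{\lambda(h)\mid h\text{ is a rounding sequence}\}$.

**Proposition 13.** $c\ell(\mathbf{Span}_z)=c\ell(R)$.

*Proof.* By (3), applied to the top and bottom branches,
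$$\sigma(n)=\lim_k z^{-k}\bigl(f^k(n+1)-1-f^k(n)\bigr)=\lambda(g(n)).$$
So $\mathbf{Span}_z\subseteq R$ by Theorem 8(a). Conversely, let $h$ be a rounding sequence and $k\in\mathbb N$. Theorem 8(b) gives an $n$ with $g_k(n)=h_k$, and then $|\sigma(n)-\lambda(h)|\le 2cz^{-k}$ by (1). ∎

We can now state Theorem II in full. Put $K_z=\lim_k z^{-k}f^k(1)$. A *Cantor set* is a non-empty compact subset of $\mathbb R$ with empty interior and without isolated points.

**Theorem II.** *(a) If $p\le 2q-1$, then $c\ell(\mathbf{Span}_z)=[0,K_z]=\rho(W_z)$.*

*(b) If $p>2q-1$, then $c\ell(\mathbf{Span}_z)$ is a Cantor set of Lebesgue measure zero.*

Let $H_k$ be the set of $k$-th terms of rounding sequences. Thus $H_0=\{1\}$, and $H_{k+1}$ consists of the integers at distance less than $1$ from $zH_k$. For instance, $H_3=\{1,2,3,4,5\}$ in base $\frac32$, while $H_3=\{9,10,11,12,16,17\}$ in base $\frac73$.

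### 6.2 Small bases ($p\le 2q-1$)

**Lemma 14.** *If $z<2$, then $H_k=\{1,2,\dots,f^k(1)\}$ for all $k$.*

*Proof.* We use induction on $k$. Suppose that $H_k=\{1,\dots,M\}$. Since $z<2$, consecutive intervals $(zm-1,zm+1)$ overlap, and their union for $1\le m\le M$ is $(z-1,zM+1)$. As $0<z-1<1$, the integers in this union are $1,\dots,\lceil zM\rceil$. ∎

*Proof of Theorem II(a).* Both $l_k=1$ and $r_k=f^k(1)$ define rounding sequences. Lemmas 14 and 2(b) give $c\ell(R)=[0,K_z]$, and this set is $c\ell(\mathbf{Span}_z)$ by Proposition 13. Finally, $\rho(\mathbf w_0^-)=0$ and $\rho(\mathbf w_0^+)=K_z$ by (3), so $\rho(W_z)=[0,K_z]$ by Proposition 12. ∎

### 6.3 Large bases ($p>2q-1$)

**Proposition 15.** *If $z>2$, then $c\ell(R)$ is compact and has measure zero.*

*Proof.* Each step offers at most two roundings, so $|H_k|\le 2^k$. By (1), the set $R$ lies in the union of the closed intervals of radius $cz^{-k}$ centred at the points of $z^{-k}H_k$. This union is compact, so it contains $c\ell(R)$. Its measure is at most $2c\,(2/z)^k$, which tends to $0$. ∎

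The second half of the proof is valid in every base.

**Proposition 16.** *The set $R$ has no isolated point.*

*Proof.* Let $h$ be a rounding sequence and $k\in\mathbb N$. Let $h^-$ and $h^+$ follow $h$ up to index $k$, and from then on always round down and always round up, respectively.

For $j\ge k$, the sequence $z^{-j}h_j^-$ is non-increasing and the sequence $z^{-j}h_j^+$ is non-decreasing. The latter is not constant: otherwise $z^ih_k$ would be an integer for all $i\ge0$, and the positive integer $h_k$ would be divisible by every power of $q$. Hence
$$\lambda(h^-)\le z^{-k}h_k<\lambda(h^+).$$
At least one of $\lambda(h^-)$ and $\lambda(h^+)$ thus differs from $\lambda(h)$. By (1), both are within $2cz^{-k}$ of $\lambda(h)$, and $k$ is arbitrary. ∎

*Proof of Theorem II(b).* By Propositions 13 and 15, the non-empty set $c\ell(\mathbf{Span}_z)=c\ell(R)$ is compact and has measure zero, hence empty interior. An isolated point of $c\ell(R)$ would be an isolated point of $R$, and Proposition 16 excludes this. ∎

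**Hausdorff dimension.** The cover in Proposition 15 has at most $2^k$ intervals of length $2cz^{-k}$, and $2^k(2cz^{-k})^d\to0$ whenever $d>\ln2/\ln z$. So we also recover the bound
$$\dim_{\mathcal H}c\ell(\mathbf{Span}_z)\le\frac{\ln 2}{\ln p-\ln q}$$
of Akiyama, Marsault and Sakarovitch (2018).

## 7 Conclusion

The transducer and the set of spans are both governed by one process: start from $1$, multiply by $z$, round either way, and repeat. The threshold $z=2$ in Theorem II is the point at which two choices per step no longer keep up with an expansion by the factor $z$.

Akiyama, Marsault and Sakarovitch conjecture that, for $z>2$, the Hausdorff dimension of $c\ell(\mathbf{Span}_z)$ is $\ln(2-\frac1q)/\ln z$. We do not prove this, but widths suggest where the value comes from. When $z>2$, distinct elements $m$ of $H_k$ give disjoint sets of roundings of $zm$, so
$$|H_{k+1}|=2\,|H_k|-|H_k\cap q\mathbb N| .$$
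The conjectured value corresponds to the growth rate $2-\frac1q$ for $|H_k|$, which a positive answer to the following question would give.

**Problem 17.** For $z>2$, does the proportion of multiples of $q$ in $H_k$ tend to $1/q$?

## References

S. Akiyama, Ch. Frougny and J. Sakarovitch (2008). Powers of rationals modulo 1 and rational base number systems. *Israel J. Math.* 168, 53–91.

S. Akiyama, V. Marsault and J. Sakarovitch (2013). Auto-similarity in rational base number systems. In *Combinatorics on Words (WORDS 2013)*, Springer. arXiv:1305.6757.

S. Akiyama, V. Marsault and J. Sakarovitch (2018). On subtrees of the representation tree in rational base numeration systems. *Discrete Math. Theor. Comput. Sci.* 20(1), #10. arXiv:1706.08266.

M. Andrieu, S. Eliahou and L. Vivion (2025). A normality conjecture on rational base number systems. arXiv:2510.11723.

K. Mahler (1968). An unsolved problem on the powers of 3/2. *J. Austral. Math. Soc.* 8, 313–321.

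V. Marsault (2016). *Énumération et numération.* PhD thesis, Télécom ParisTech.

A. M. Odlyzko and H. S. Wilf (1991). Functional iteration and the Josephus problem. *Glasgow Math. J.* 33, 235–240.

R. Terras (1976). A stopping time problem on the positive integers. *Acta Arith.* 30, 241–252.
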